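\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sat}{^{\mathrm{sat}}}
\newcommand{\lex}{^{\mathrm{lex}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\chara}{char}

\begin{document}
\title{Sharp rigidity for local cohomology modules}
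\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local cohomology of $R/I$ is bounded above by that of $R/I\lex$. We prove that, for $i\geq 2$, if the bound is attained in one non-zero graded component of the $i$th module, then it is attained in every component of the $k$th module for all $k\geq i$. More generally, for every Hilbert polynomial and every $k$, we show that among the ideals whose $k$th module is not maximal there is one with the largest local cohomology, and we compute it. This gives the optimal hypothesis for rigidity in every cohomological and internal degree. We also show that the rigidity theorem of Sbarra and Strazzanti has exceptions when its hypothesis is placed on $\Gin(I)$, and we prove a corrected and stronger form of it.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R=K[X_1,\dots,X_n]$, let $I\subseteq R$ be a homogeneous ideal, and write $h^i(R/I)_j$ for the dimension of $H^i_\mm(R/I)_j$. By a theorem of E. Sbarra \cite{Sb1},
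$$h^i(R/I)_j\leq h^i(R/\Gin(I))_j\leq h^i(R/I\lex)_j\quad\text{for all } i,j,$$
where $\Gin(I)$ is the reverse lexicographic generic initial ideal and $I\lex$ is the lex-ideal with the Hilbert function of $I$. We say that the $i$th row of $I$ is \emph{maximal} if $h^i(R/I)_j=h^i(R/I\lex)_j$ for all $j$. It is shown in \cite{Sb2} that all rows are maximal as soon as the $0$th is. In analogy with a result of A. Conca, J. Herzog and T. Hibi on Betti numbers \cite{CoHeHi}, the main theorem of E. Sbarra and F. Strazzanti \cite[Thm.~4.4]{SbSt} asserts that, if the $i$th row of $\Gin(I)$ is maximal, then so are all rows $k\geq i$ of $I$. In particular, maximality passes from any row of $I$ to the following ones.

Here we determine how much of such a hypothesis is needed. For $i\geq2$, one entry is enough: if $h^i(R/I)_j=h^i(R/I\lex)_j\neq0$ for a single $j$, then all rows $k\geq i$ are maximal, see Corollary \ref{one}. In fact, the entry only has to be close to its maximum. Fix the Hilbert polynomial and an index $k\geq1$. Our main result, Theorem \ref{main}, gives a numerical criterion for the existence of ideals whose $k$th row is not maximal. When they exist, it gives explicit integers $(\eps^i_k)_j$ such that
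$$h^i(R/I)_j>h^i(R/I\lex)_j-(\eps^i_k)_j\ \text{ for one pair }(i,j)\quad\Longrightarrow\quad\text{all rows }\geq k\text{ are maximal}.$$
None of these thresholds can be improved, since one ideal with non-maximal $k$th row attains them all. There is no assumption on the characteristic.

The statement about $\Gin(I)$ needs a correction. It fails for $k=i=2$ when $I$ is the ideal of two skew lines, see Example \ref{skew}. Its proof relies on \cite[Lemma 3.2]{SbSt} to lift partial sequential Cohen-Macaulayness modulo a regular element. It is known that such liftings can fail, see \cite{CDSS}, where a related gap in \cite{SbSt} is addressed; we are not aware of an earlier counterexample to the theorem itself. In Theorem \ref{gin} we prove that the conclusion holds for $k>i$, again under a hypothesis in a single degree, and we delimit the exceptions for $k=i$. In characteristic zero we find exactly the Hilbert polynomials for which they occur. In positive characteristic there are more. Our proofs do not use the results of \cite{SbSt}.

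Several ingredients come from earlier work. The structure of critical ideals is due to S. Murai and T. Hibi \cite{MuHi}; the corresponding schemes are those of the residual flags of R. Skjelnes and G. G. Smith \cite{SkSm}. Critical hyperplane sections are already used to study maximal rows in \cite{SbSt}. Our induction adapts the hyperplane section proof of Gotzmann's regularity theorem \cite{Go,Gr}; see \cite{Na} for recent vanishing results for modules in terms of the invariants $b_k$ used below. Section 3 is modelled on R. Hartshorne's study of non-planar curves with collinear general section \cite{Ha}, see also \cite{BCG}, and uses the Socle Lemma of C. Huneke and B. Ulrich \cite{HuUl}.

The paper has four sections. The first fixes notation and describes critical algebras. The second shows how lower bounds for Hilbert functions lift from a general hyperplane section. The third deals with non-critical algebras whose general section is critical. The last one contains the main theorem and its consequences.

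\section{Preliminaries}

The field $K$ is infinite. An \emph{algebra} is a standard graded $K$-algebra, possibly zero. It is \emph{saturated} if $H^0_\mm(A)=0$, where $\mm$ is the irrelevant ideal. We set $\edim A=\dim_KA_1$ and $\reg 0=-\infty$, and $R_{[k]}$ denotes a polynomial ring in $k$ variables. We write $\Hilb(M)$ for the Hilbert series of a graded module, $P_M$ for its Hilbert polynomial, and $h^i(M)=\Hilb(H^i_\mm(M))$. The coefficient of $t^j$ in a series $F$ is $F_j$, and series are compared coefficientwise. We put
$$q=(t-1)^{-1}=t^{-1}+t^{-2}+\cdots,$$
so that $h^k(R_{[k]})=q^k$. The ideal generated by the forms of degree at most $j$ of an ideal $J$ is $J_{\leq j}$. Throughout, $I\subseteq R$ is a homogeneous ideal with $0<\dim R/I<n$; in the remaining cases all rows are trivially maximal.

\subsection{Gotzmann sequences and lex-ideals}
For $m\geq1$, the polynomial $\pi_{m,s}(j)=\binom{j-s+m-1}{m-1}$ gives the coefficients of $t^s/(1-t)^m$ in degrees $j\geq s$. A polynomial $P$ is \emph{admissible} if
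$$P=\sum_{s=0}^{r-1}\pi_{d_s,s}\quad\text{with } r\geq0 \text{ and } d_0\geq\dots\geq d_{r-1}\geq1.$$
The \emph{Gotzmann sequence} $(d_s)$ and its length $r=r(P)$ are determined by $P$, and the Hilbert polynomial of an algebra is admissible \cite{Go}. For $k\geq1$ let $b_k$ be the number of terms $d_s\geq k$, and let $a_k=b_k-b_{k+1}$. Thus $b_1=r$. We set
$$G_P=\sum_{s=0}^{r-1}\frac{t^s}{(1-t)^{d_s}},\qquad \lambda_P^k=(t^{b_{k+1}}+\dots+t^{b_k-1})\,q^k.$$
The polynomial $\Delta P(j)=P(j)-P(j-1)$ is admissible, with $b_k(\Delta P)=b_{k+1}(P)$. Hence $\lambda^{k+1}_P=q\lambda^k_{\Delta P}$.

If $P=P_{R/I}$, then $(I\lex)\sat$ is the ideal $L_P$ spanned by the monomials $X_1^{e_1}\cdots X_n^{e_n}$ for which $(e_1,\dots,e_{n-1})$ is lexicographically at least $(a_{n-1},\dots,a_1)$, see \cite{ReSt}. The ideals generated by the monomials $X_1^{a_{n-1}}\cdots X_{n-k}^{a_k}$ filter $R/L_P$, with quotients $R/(X_1,\dots,X_{n-k-1},X_{n-k}^{a_k})(-b_{k+1})$. These are zero or Cohen-Macaulay of dimension $k$, and therefore
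$$\Hilb(R/L_P)=G_P,\qquad h^k(R/I\lex)=h^k(R/L_P)=\lambda^k_P\quad(k\geq1).$$
In particular, for $k\geq1$ one has $h^k(R/I\lex)_j\neq0$ if and only if $a_k>0$ and $j\leq b_k-k-1$.

\subsection{Defects}
For a saturated algebra $A$ with Hilbert polynomial $P$ we define
$$\delta^0(A)=D(A)=\Hilb(A)-G_P,\qquad \delta^i(A)=\lambda^i_P-h^i(A)\quad(i\geq1).$$
Note that $D(A)$ is a polynomial. Writing $\delta^i(I)=\delta^i(R/I\sat)$, we have
$$\delta^i(I)=h^i(R/I\lex)-h^i(R/I)\quad\text{for all }i\geq0.$$
Let $c^i(A)=\sum_{m>i}(-1)^{m-i-1}\delta^m(A)$ for $i\geq0$, and $c^{-1}(A)=0$. Serre's formula \cite[Thm.~4.4.3]{BrHe} yields
\begin{equation}\label{dc}
c^0(A)=D(A),\qquad \delta^i(A)=c^i(A)+c^{i-1}(A)\quad(i\geq0).
\end{equation}
Thus the $c^i$ count the consecutive cancellations considered in \cite{SbSt}.

For $k\geq1$, let $\tau_kA$ be the quotient of an algebra $A$ by its largest ideal whose dimension as a module is less than $k$. So $\tau_k(R/I)$ is defined by the primary components of $I$ of dimension at least $k$. Passing to $\tau_kA$ changes neither $\Delta^{k-1}P$ nor $H^m_\mm(A)$ for $m\geq k$. Hence, for saturated $A$,
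\begin{equation}\label{tau}
b_m(\tau_kA)=b_m(A)\quad\text{and}\quad\delta^m(\tau_kA)=\delta^m(A)\quad\text{for }m\geq k.
\end{equation}

\begin{example}\label{skew}
Let $n=4$ and $I=(X_1,X_2)\cap(X_3,X_4)$. Then
$$\Gin(I)=(X_1^2,X_1X_2,X_2^2,X_1X_3),\qquad I\lex=X_1\mm+(X_2^3,X_2^2X_3).$$
Both have $(X_1,X_2^2)$ as their two-dimensional component, so $h^2(R/\Gin(I))=h^2(R/I\lex)=(1+t)q^2$. However $h^2(R/I)=2q^2$, which vanishes in degree $-1$. Thus the second row of $\Gin(I)$ is maximal and that of $I$ is not. The Gotzmann sequence is $(2,2,1)$, and $\delta^0(I)=t$, $\delta^1(I)=t+q$, $\delta^2(I)=q$.
\end{example}

\subsection{Critical algebras}
Following \cite{MuHi}, we call a saturated algebra $A$ \emph{critical} if $D(A)=0$.

Let $S=R_{[d+1]}$ with $d\geq1$, let $f\neq0$ be a form of degree $e>0$, and let $J$ be either $S$ or a homogeneous ideal of height at least $2$. We call $A=S/fJ$ an \emph{extension of type $(d,e)$} of $A'=S/J$. The exact sequence
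\begin{equation}\label{res}
0\to A'(-e)\to A\to S/(f)\to0
\end{equation}
gives $H^d_\mm(A)\cong H^d_\mm(S/(f))$ and $H^i_\mm(A)\cong H^i_\mm(A')(-e)$ for $i<d$. So $A$ is saturated if and only if $A'$ is. In that case the Gotzmann sequence of $A$ consists of $e$ terms equal to $d$ followed by the sequence of $A'$, and $\delta^i(A)=t^e\delta^i(A')$ for all $i\geq 0$.

A non-zero saturated algebra $A$ with $\edim A\leq\dim A+1$ can be presented by an ideal of height one. Extracting the greatest common divisor of this ideal shows that $A$ is an extension of one of its quotients. Repeating this as long as possible, we obtain from any saturated $A$ a saturated quotient $C$ and an integer $\gamma\geq0$ such that
$$C(-\gamma)\hookrightarrow A,\qquad\delta^i(A)=t^\gamma\delta^i(C)\ \text{ for all }i,$$
and either $C=0$ or $\edim C\geq\dim C+2$. We call $C$ a \emph{core} of $A$ and $\gamma$ its \emph{shift}.

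\begin{lemma}\label{core}
Let $A$ be a saturated algebra with core $C$ and shift $\gamma$.

\smallskip
{\bf 1.} $A$ is critical if and only if $C=0$. If $C\neq0$, the lowest term of $D(A)$ is positive and has degree $\gamma+1$. Moreover $\gamma=b_m$ for $m=\dim C+1$, and $2\leq m<\edim A$.

\smallskip
{\bf 2.} If $A$ is critical, then $\delta^i(A)=0$ for all $i$, and $H^1_\mm(\tau_2A)=0$. The kernel of $A\to\tau_2A$ lives in degrees $\geq b_2$, and the socle of $H^1_\mm(A)$ is concentrated in degree $r-2$.

\smallskip
{\bf 3.} If $A=S/J$ is critical, where $S$ is a polynomial ring in at least two variables, then $\depth S/J_{\leq j}\geq2$ for all $j<r$.
\end{lemma}

\begin{proof}
1. Suppose $C\neq0$. The series $G_{P_C}$ has constant term $1$ and linear coefficient at most $\dim C+1$. Hence $D(C)_0=0<D(C)_1$. The $\gamma$ terms removed from the Gotzmann sequence are exactly those larger than $\dim C$, and $1\leq\dim C\leq\edim A-2$.

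2. Here $C=0$, so all defects vanish. By \eqref{res}, $A$ has a filtration $0=U_0\subseteq U_1\subseteq\cdots$ with $U_k/U_{k-1}\cong(R_{[k+1]}/(f_k))(-b_{k+1})$ and $\deg f_k=a_k$. Thus $\tau_2A=A/U_1$ has no first local cohomology, and $H^1_\mm(A)\cong H^1_\mm(U_1)$. The socle of the latter lies in degree $b_2+a_1-2=r-2$.

3. We use induction on $r$. If $j\leq0$ or $J=0$, then $J_{\leq j}=0$ and there is nothing to prove. Otherwise we may factor out linear forms of $J$ and assume that $\dim S=\dim A+1$. Then $J=fJ'$, where $S/J'$ is critical with a sequence of length $r-\deg f$. The module $J_{\leq j}$ is isomorphic to a shift of $J'_{\leq j-\deg f}$, and the inductive hypothesis applies.
\end{proof}

\section{General hyperplane sections}

In this section $A$ is a saturated algebra and $l$ is a general linear form. We set
$$N(A)=H^0_\mm(A/lA)\cong(0:_{H^1_\mm(A)}l)(-1),\qquad A^{(1)}=(A/lA)/N(A).$$
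We let $A^{(0)}=A$ and define $A^{(i)}$ by iteration. Each linear form will be subject to finitely many non-empty open conditions, which depend only on the earlier choices. The Hilbert polynomial of $A^{(i)}$ is $\Delta^iP_A$, so $b_m(A^{(i)})=b_{m+i}(A)$. If $A^{(i)}\neq0$, then $\edim A^{(i)}\leq\edim A-i$.

\begin{lemma}\label{rec}
For $i\geq1$ one has $c^i(A)=q\,c^{i-1}(A^{(1)})+q\Hilb\big(H^i_\mm(A)/lH^i_\mm(A)\big)$.
\end{lemma}

\begin{proof}
Let $M=H^i_\mm(A)$ and $B=A^{(1)}$. The exact sequence
$$0\to M/lM\to H^i_\mm(B)\to H^{i+1}_\mm(A)(-1)\to H^{i+1}_\mm(A)\to H^{i+1}_\mm(B)\to\cdots$$
gives $\Hilb(M/lM)=\sum_{m\geq i}(-1)^{m-i}\big(h^m(B)-(t-1)h^{m+1}(A)\big)$. Since $\lambda^m_{\Delta P}=(t-1)\lambda^{m+1}_P$, the right-hand side is $(t-1)c^i(A)-c^{i-1}(B)$.
\end{proof}

\begin{lemma}\label{descent}
{\bf 1.} For $k\geq2$ one has $(\tau_kA)^{(1)}=\tau_{k-1}(A^{(1)})$.

\smallskip
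{\bf 2.} If $A=\tau_2A$ and $H^1_\mm(A^{(1)})=0$, then $N(A)=0$.

\smallskip
{\bf 3.} If $k\geq3$ and $\tau_{k-1}(A^{(1)})$ is critical, then $\tau_kA$ is critical.
\end{lemma}

\begin{proof}
By local duality, an algebra $T$ has no associated prime of dimension $m\geq1$ if and only if the Matlis dual $\omega^m(T)$ of $H^m_\mm(T)$ has dimension less than $m$.

1. Let $T=\tau_kA$. Up to shifts, $\omega^m(T/lT)$ has a submodule $\omega^{m+1}(T)/l\omega^{m+1}(T)$ with quotient $0:_{\omega^m(T)}l$. For $1\leq m\leq k-2$, both have dimension less than $m$. So $T^{(1)}$ has no associated prime of dimension less than $k-1$. The kernel of $A^{(1)}\to T^{(1)}$ has dimension less than $k-1$, and the claim follows.

2. The module $M=H^1_\mm(A)$ has finite length, and $M/lM\subseteq H^1_\mm(A^{(1)})=0$. Hence $M=0$ and $N(A)=0$.

3. Let $T=\tau_kA$. By 1. and Lemma \ref{core}.2 we have $H^1_\mm(T^{(1)})=0$, so $N(T)=0$. Thus $\Hilb(T)=G_{\Delta P_T}/(1-t)$. This series has the form $G_Q$, and necessarily $Q=P_T$.
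\end{proof}

The following notion lets us carry an additional summand through the proof of Gotzmann's theorem.

\begin{definition}
Let $W=t^\sigma/(1-t)^m$ with $m\geq1$, or $W=0$. Put $Q=P_A-\pi_{m,\sigma}$ in the first case and $Q=P_A$ in the second. We say that $A$ is \emph{$W$-bounded} if $Q$ is admissible,
$$\Hilb(A)\geq G_Q+W,\qquad\reg A<r(Q),$$
and, when $W\neq0$, also $\sigma\leq r(Q)$.
\end{definition}

\begin{lemma}\label{lift}
If $A^{(1)}$ is $W$-bounded, then $A$ is $W/(1-t)$-bounded.
\end{lemma}

\begin{proof}
Put $B=A^{(1)}$ and $N=N(A)$. Let $Q'$ be the polynomial attached to $B$ and $W$, and let $\rho=r(Q')$. Since $\reg B<\rho$, the series $F=\Hilb(B)-G_{Q'}-W\geq0$ is a polynomial of degree less than $\rho$. For the same reason the defining ideal of $B$ is generated in degrees at most $\rho$, and hence so is $N$. We have
$$\Hilb(A)=\frac{G_{Q'}+W}{1-t}+V,\qquad\text{where } V=\frac{F+\Hilb(N)}{1-t}.$$
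The coefficients of $V$ are non-negative and eventually equal to $a=F(1)+\dim_KN$. So the polynomial $Q$ attached to $A$ and $W/(1-t)$ is admissible, with $r(Q)=\rho+a$ and
$$G_Q=\frac{G_{Q'}+t^\rho+\dots+t^{\rho+a-1}}{1-t}.$$
Let $j\geq\rho$. If $N_j=0$, then $N$ vanishes in all degrees $\geq j$, and $V_j=a$. If $N_j\neq0$, then $N_\rho,\dots,N_j$ are all non-zero, so $a\geq V_j\geq j-\rho+1$. This proves that $\Hilb(A)\geq G_Q+W/(1-t)$, and that $N_j=0$ for $j\geq\rho+a$. Finally, $\reg A=\reg A/lA=\max\{\reg B,\reg N\}<\rho+a$.
\end{proof}

By induction on the dimension, every saturated algebra is $0$-bounded. In particular $D(A)\geq0$, and Lemma \ref{rec} gives
\begin{equation}\label{cD}
c^i(A)\geq q^iD(A^{(i)})\geq0.
\end{equation}
The case $W=0$ of the proof also shows that $N(A)$ is generated in degrees at most $b_2$, that $\deg D(A^{(1)})<b_2$, and that
\begin{equation}\label{diff}
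(1-t)D(A)=D(A^{(1)})+\Hilb(N(A))-(t^{b_2}+\dots+t^{r-1}).
\end{equation}
Consequently
\begin{equation}\label{sum}
D(A)_j=\sum_{s\leq j}\big(D(A^{(1)})_s+\dim_KN(A)_s\big)\ \text{ for }j<b_2,\qquad D(A)\geq D(A^{(1)}).
\end{equation}

\begin{lemma}\label{interval}
If $D(A)_\sigma>0$, then $a_1>0$, $\sigma\leq r-2$, $D(A)\geq t^\sigma+\dots+t^{r-2}$, and $A$ is $t^\sigma/(1-t)$-bounded.
\end{lemma}

\begin{proof}
Write $D=D(A)$ and $N=N(A)$. If $a_1=0$, evaluating \eqref{diff} at $t=1$ shows that all terms on its right-hand side vanish, so that $D=0$. Hence $a_1>0$.

Let $e$ be the least integer $\geq b_2$ with $N_e=0$. Then $e\leq r$ and $N_j=0$ for $j\geq e$. By \eqref{diff}, the difference $D_j-D_{j-1}$ is non-negative for $j<e$, equals $-1$ for $e\leq j<r$, and vanishes for $j\geq r$. So $D_j$ is non-decreasing up to $j=e-1$, and $D_j=\max\{r-1-j,0\}$ for $j\geq e-1$. Since $D_\sigma>0$, we get $e\leq r-1$, $\sigma\leq r-2$, and $D_j>0$ for $\sigma\leq j\leq r-2$.

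Now $Q=P_A-1$ is admissible with $r(Q)=r-1$, and $G_Q+t^\sigma/(1-t)=G_{P_A}+t^\sigma+\dots+t^{r-2}$. Moreover $\reg A\leq e-1<r(Q)$.
\end{proof}

\section{Algebras with a critical hyperplane section}

Lemma \ref{descent}.3 fails for $k=2$, as two skew lines show. In this section we measure the failure. We need the following form of the Socle Lemma of \cite{HuUl}, for which we include a short proof.

\begin{lemma}\label{socle}
Assume $\chara K=0$. Let $M$ be a graded module of finite length over a polynomial ring, and let $l$ be a general linear form. If $(0:_Ml)_\gamma\neq0$, then $M/lM$ has a non-zero socle element of degree at most $\gamma$.
\end{lemma}

\begin{proof}
Divide a non-zero element of $(0:_Ml)_\gamma$ by $l$ as often as possible. This gives $j\leq\gamma$ and $y\in M_j\setminus lM$ with $l^ey=0$, where $e=\gamma+1-j$. Choose such a pair $(j,y)$ with $j$ maximal, and let $l'$ be any linear form. Since $l$ is general, the rank of $(l+ul')^e\colon M_j\to M_{\gamma+1}$, for $u\in K$, is largest at $u=0$. Hence the derivative at $u=0$ maps the kernel of $l^e$ into its image. That is, $l^{e-1}(el'y-ly')=0$ for some $y'\in M_j$. If $e=1$, then $el'y-ly'=0$. If $e>1$, then $el'y-ly'\in lM$ by the maximality of $j$. In both cases $l'y\in lM$.
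\end{proof}

\begin{proposition}\label{nonlift}
Let $Z=\tau_2Z$ be a non-critical algebra such that $B=Z^{(1)}$ is critical, and let $\gamma$ be the shift of its core. Then, with $a_m$ and $b_m$ referring to $Z$:

\smallskip
{\bf 1.} $a_2>0$, $\gamma\leq b_2-2$, and $\gamma=b_m$ for some $m$ with $3\leq m<\edim Z$;

\smallskip
{\bf 2.} $c^1(Z)\geq q\,(t^\gamma+\dots+t^{b_2-2})$;

\smallskip
{\bf 3.} $N(Z)_j\neq0$ for $\gamma<j<b_2$;

\smallskip
{\bf 4.} if $\chara K=0$ or $a_2=1$, then $\gamma=b_2-2$.
\end{proposition}

\begin{proof}
Let $C$ be the core, $N=N(Z)$ and $M=H^1_\mm(Z)$. The module $M$ has finite length, and $r(P_B)=b_2$. The lowest term of $D(Z)$ is positive of degree $\gamma+1$, and $D(B)=0$. So \eqref{diff} gives $N_{\gamma+1}\neq0$, that is, $(0:_Ml)_\gamma\neq0$. It follows that $M/lM\subseteq H^1_\mm(B)$ has a non-zero element $y$ of degree at most $\gamma$.

1. Since $B$ is critical and $H^1_\mm(B)\neq0$, we have $a_2=a_1(B)>0$. As $C(-\gamma)$ embeds in $Z$, all associated primes of $C$ have dimension at least $2$. By Lemma \ref{core}.1, $\gamma=b_m$ with $3\leq m<\edim Z$. In particular $\gamma\leq b_3\leq b_2-1$. If $\gamma=b_2-1$, then $C$ is unmixed of dimension $2$ and multiplicity $1$. It is then torsion-free of rank one over a linear Noether normalization, and hence equal to it. This contradicts $\edim C\geq4$.

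2. The submodule generated by $y$ meets the socle of $H^1_\mm(B)$, which lies in degree $b_2-2$. So $M/lM$ is non-zero in all degrees from $\gamma$ to $b_2-2$, and Lemma \ref{rec} applies.

3. Write $Z=S/J$ with $S$ a polynomial ring, and let bars denote reduction modulo $l$. Write $B=\bar S/J'$, so that $N=J'/\bar J$. Suppose that $N_j=0$ for some $j$ with $\gamma<j<b_2$. Then $\bar J_{\leq j}$ and $J'_{\leq j}$ have the same saturation. By Lemma \ref{core}.3, the algebra $B'=\bar S/J'_{\leq j}$ has depth at least $2$.

Let $Y=\tau_2(S/J_{\leq j})$. There are finitely many such algebras, so we may assume that $l$ is general for $Y$. Lemma \ref{descent}.1 gives $Y^{(1)}=B'$, and Lemma \ref{descent}.2 then gives $Y/lY=B'$. Since $Z=\tau_2Z$, the algebra $Z$ is a quotient of $Y$. Hence $J'_{\leq j}\subseteq\bar J$, which contradicts $N_{\gamma+1}\neq0$.

4. In characteristic zero, Lemma \ref{socle} provides a socle element of $H^1_\mm(B)$ of degree at most $\gamma$. So $b_2-2\leq\gamma$.

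Now let $a_2=1$, and let $U$ be the kernel of $Z\to\tau_3Z$. We have $(\tau_3Z)^{(1)}=\tau_2B$, so $N(\tau_3Z)=0$ by Lemmas \ref{core}.2 and \ref{descent}.2. Thus $N$ lies in the image of $U$, and $U_{\gamma+1}\neq0$. Let $f\neq0$ be a form of least degree in $U$, chosen before $l$. The ideal $fZ$ has dimension $2$. Since $l$ is general for $Z/fZ$, the polynomial $P_{fB}=\Delta P_{fZ}$ is a non-zero constant. So the image of $f$ is a non-zero element of the kernel of $B\to\tau_2B$. Lemma \ref{core}.2 gives $\gamma+1\geq\deg f\geq b_2(B)=b_3=b_2-1$.
\end{proof}

\section{The sharp rigidity property}

\subsection{The thresholds}
Fix $n$, a non-zero admissible polynomial $P$ with $d_0<n$, and an integer $k\geq1$. The numbers $a_m$, $b_m$ and $r$ now refer to $P$. Let
$$\beta=\max\{b_m:\ k<m<n,\ b_m\leq b_k-2\},$$
where for $k=1$ the last condition is replaced by $b_m\leq b_1-3$. If the set is empty, we say that $\beta$ does not exist. Otherwise we distinguish two cases:
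$$\begin{array}{llll}
\text{$k$ is \emph{ordinary}:}&\beta\leq b_k-3,&\mu=k,&E_{k-1}=t^{\beta+1}+\dots+t^{b_k-2};\\[2pt]
\text{$k$ is \emph{skew}:}&\beta=b_k-2,&\mu=k-1,&E_{k-1}=t^{b_k-2}.
\end{array}$$

\begin{definition}
The index $k$ is \emph{flexible} if $a_k>0$, the number $\beta$ exists, and $Q=P-\pi_{\mu,\beta+1}$ is admissible. In this case we put
\begin{equation}\label{E}
E_i=G_{\Delta^iQ}+\frac{t^{\beta+1}}{(1-t)^{\mu-i}}-G_{\Delta^iP}\quad\text{for }0\leq i\leq k-2,
\end{equation}
and $E_i=0$ for $i=-1$ and for $i\geq k$. These are polynomials. The \emph{thresholds} are the series
$$\eps^i_k=q^iE_i+q^{i-1}E_{i-1}\qquad(i\geq0).$$
\end{definition}

Let us compute the corresponding local cohomology. In the ordinary case \eqref{E} also holds for $i=k-1$, because $\Delta^{k-1}Q=\Delta^{k-1}P-1$. In both cases $\Delta^\mu Q=\Delta^\mu P$. As rational functions, $\lambda^i_P=-q^iG_{\Delta^iP}-q^{i-1}G_{\Delta^{i-1}P}$, and likewise for $Q$. It follows that a saturated algebra $A$ has Hilbert polynomial $P$ and $\delta^i(A)=\eps^i_k$ for all $i$ if and only if
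\begin{equation}\label{table}
\Hilb(A)=G_Q+\frac{t^{\beta+1}}{(1-t)^\mu}\quad\text{and}\quad h^i(A)=\lambda^i_Q+\theta^i\quad(i\geq1).
\end{equation}
Here $\theta^k=t^{\beta+1}q^k$ in the ordinary case, while $\theta^{k-1}=t^\beta q^{k-2}$ and $\theta^k=-t^\beta q^{k-1}$ in the skew case. All other $\theta^i$ are zero.

\begin{proposition}\label{extremal}
If $k$ is flexible, there is a saturated quotient $A$ of $R$ which satisfies \eqref{table}.
\end{proposition}

\begin{proof}
Let $(d'_s)$ be the Gotzmann sequence of $Q$, and let $e=d'_\beta$. We have $b_m(Q)=b_m$ for $m>k$, and $b_k(Q)\geq b_k-1>\beta$. Since $\beta=b_m$ for some $m$ with $k<m<n$, it follows that $k\leq e\leq n-2$ and $\beta=b_{e+1}$. Let $Q_0$ be the polynomial with sequence $(d'_s)_{s\geq\beta}$.

It is enough to find a saturated algebra $C$, with $\dim C=e$ and $\edim C\leq e+2$, which satisfies \eqref{table} with $(Q_0,0)$ in place of $(Q,\beta)$. Indeed, starting from $C$ we can form successive extensions of type $(m,a_m)$, for those $m=e+1,\dots,n-1$ with $a_m>0$. The result has embedding dimension at most $n$, and it satisfies \eqref{table} by \eqref{res}.

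\emph{The ordinary case.} Let $V=R_{[e+1]}/L_{Q_0}$. Since $L_{Q_0}\subseteq(X_1)$ and $k\leq e$, there is a homogeneous ideal $\pp\subseteq V$ with $V/\pp\cong R_{[k]}$. Take $C=V[x]/((x^2)+x\pp)$. As a $V$-module it is $V\oplus R_{[k]}(-1)$, which gives the required series.

\emph{The skew case.} The sequence of $Q_0$ is $(e,k)$ followed by terms smaller than $k$. Let $V$ be a critical quotient of $R_{[k]}$, possibly zero, whose sequence consists of these remaining terms. Since $k\geq2$, we can choose distinct variables $x,y,z_1,\dots,z_{e+2-k}$ of $S=R_{[e+2]}$. Put $J_0=(x,y)\cap(z_1,\dots,z_{e+2-k})$. The exact sequence
$$0\to S/J_0\to R_{[e]}\oplus R_{[k]}\to R_{[k-2]}\to0$$
shows that
$$\Hilb(S/J_0)=\frac1{(1-t)^e}+\frac t{(1-t)^k}+\frac t{(1-t)^{k-1}}.$$
It also shows that the local cohomology of $S/J_0$ is the sum of three contributions: $q^e$ in row $e$, $q^k=tq^k-q^{k-1}$ in row $k$, and $q^{k-2}$ in row $k-1$.

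The quotient of $J_0$ by its minimal monomial generators other than $xz_1$ is $S/(y,z_2,\dots,z_{e+2-k})(-2)\cong R_{[k]}(-2)$. So there is a surjection $J_0\to V(-2)$. Let $J$ be its kernel and $C=S/J$. Consider
$$0\to V(-2)\to C\to S/J_0\to0.$$
Since $\dim V\leq k-1=\depth S/J_0$, all connecting maps in local cohomology vanish. Hence $C$ has the required series.
\end{proof}

\begin{proposition}\label{key}
Let $k\geq2$ and let $A$ be a saturated quotient of $R$ with Hilbert polynomial $P$. Suppose that $\tau_kA$ is not critical, and put $Z=A^{(k-2)}$. Then $a_k>0$, the number $\beta$ exists,
$$D(Z)_{b_k-1}>0,\qquad c^1(Z)\geq qE_{k-1},$$
and $Z$ is $t^{\beta+1}/(1-t)^{\mu-k+2}$-bounded.
\end{proposition}

\begin{proof}
Put $B=Z^{(1)}$ and $b=b_k$, so that $b=b_2(Z)=r(P_B)$. By Lemma \ref{descent}, the algebra $Z'=\tau_2Z$ is not critical and its general section is $B$. In the skew case, the last assertion follows from $D(Z)_{b-1}>0$ and Lemma \ref{interval}. So we only need to prove boundedness in the ordinary case.

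\emph{Case 1: $B$ is not critical.} Let $\gamma$ be the shift of its core. By Lemma \ref{core}.1, $\gamma=b_m$ with $k<m<n$. By Lemma \ref{interval}, $a_k>0$, $\gamma\leq b-3$ and $D(B)\geq t^{\gamma+1}+\dots+t^{b-2}$. So $\beta$ exists, $\beta\geq\gamma$, and $D(B)\geq E_{k-1}$. The two inequalities now follow from \eqref{sum} and Lemma \ref{rec}. In the ordinary case $D(B)_{\beta+1}>0$, so $Z$ is $t^{\beta+1}/(1-t)^2$-bounded by Lemmas \ref{interval} and \ref{lift}.

\emph{Case 2: $B$ is critical.} Apply Proposition \ref{nonlift} to $Z'$, with shift $\gamma$. We get $a_k>0$ and $\gamma=b_m\leq b-2$ with $k<m<n$. So $\beta$ exists, $\beta\geq\gamma$, and $c^1(Z)=c^1(Z')\geq qE_{k-1}$ by \eqref{tau}. The module $N=N(Z)$ maps onto $N(Z')$, because they are the kernels of the maps from $Z/lZ$ and $Z'/lZ'$ onto $B$. Hence $N_j\neq0$ for $\beta<j<b$, and \eqref{sum} gives $D(Z)_{b-1}>0$.

Assume that $k$ is ordinary. Since $N$ is generated in degrees at most $b$, the degrees $j>\beta$ with $N_j\neq0$ form an interval $\beta+1,\dots,e$, where $e\geq b-1$. As $\reg B<b$, we have $\reg Z=e$. Put $a=\dim_KN\geq e-\beta$. Then
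$$\Hilb(Z)=\frac{G_{P_B}+\Hilb(N)}{1-t}\geq\frac{G_{P_B}+t^{\beta+1}+\dots+t^{\beta+a}}{1-t},$$
with equality in large degrees. The last summand of $G_{P_B}$ is $t^{b-1}/(1-t)$, and adding $t^{\beta+1}+\dots+t^{b-2}$ to it gives $t^{\beta+1}/(1-t)$. So the right-hand side is $G_{Q'}+t^{\beta+1}/(1-t)^2$, where the sequence of $Q'$ consists of the first $b-1$ terms of the sequence of $Z$, followed by $\beta+a-b+2$ terms equal to $1$. Since $r(Q')=\beta+a+1>e$, the algebra $Z$ is bounded as claimed.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R/I$ have Hilbert polynomial $P$, and let $k\geq1$. Exactly one of the following holds:

\smallskip
{\bf 1.} $\tau_k(R/I)$ is critical, and $h^m(R/I)=h^m(R/I\lex)$ for all $m\geq k$;

\smallskip
{\bf 2.} $k$ is flexible, and $h^i(R/I)\leq h^i(R/I\lex)-\eps^i_k$ for all $i\geq0$.

\smallskip\noindent
In the second case the $k$th row is not maximal. If $k$ is flexible, some saturated ideal with Hilbert polynomial $P$ gives equality in {\bf 2} for all $i$ and in all degrees.
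\end{theorem}

\begin{proof}
If $k$ is flexible, then
\begin{equation}\label{pos}
\eps^k_k=q^{k-1}E_{k-1}\geq t^{b_k-2}q^{k-1}.
\end{equation}
So in the second case the $k$th row is not maximal, and the two cases exclude each other. The last assertion is Proposition \ref{extremal}.

Let $A=R/I\sat$. If $\tau_kA$ is critical, then 1. holds by \eqref{tau} and Lemma \ref{core}.2. Suppose that it is not. By \eqref{dc}, it is enough to show that $k$ is flexible and that $c^i(A)\geq q^iE_i$ for all $i\geq0$. For $i\geq k$ this inequality is contained in \eqref{cD}.

Let $k=1$, and let $\gamma$ be the shift of the core of $A$. Lemmas \ref{core}.1 and \ref{interval} give $a_1>0$, $\gamma=b_m\leq r-3$ with $1<m<n$, and $D(A)\geq t^{\gamma+1}+\dots+t^{r-2}$. Thus $\beta$ exists, $Q=P-1$ is admissible, and $c^0(A)=D(A)\geq E_0$.

Let $k\geq2$. By Proposition \ref{key} and Lemma \ref{lift}, the algebra $A^{(i)}$ is $t^{\beta+1}/(1-t)^{\mu-i}$-bounded for $0\leq i\leq k-2$. Taking $i=0$ shows that $Q$ is admissible, so $k$ is flexible. For all these $i$ we get $D(A^{(i)})\geq E_i$, and hence $c^i(A)\geq q^iE_i$ by \eqref{cD}. Finally, Lemma \ref{rec} and Proposition \ref{key} give $c^{k-1}(A)\geq q^{k-2}c^1(A^{(k-2)})\geq q^{k-1}E_{k-1}$.
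\end{proof}

\subsection{Equality in a single degree}

\begin{corollary}\label{one}
For $i\geq2$, the following are equivalent:

\smallskip
{\bf (i)} $h^i(R/I)_j=h^i(R/I\lex)_j$ for some $j\leq b_i-i-1$;

\smallskip
{\bf (ii)} $h^k(R/I)_j=h^k(R/I\lex)_j$ for all $k\geq i$ and all $j$;

\smallskip
{\bf (iii)} $\tau_i(R/I)$ is critical.

\smallskip\noindent
In particular, they hold if $h^i(R/I)_j=h^i(R/I\lex)_j\neq0$ for one $j$. For the first two rows one has:

\smallskip
{\bf (a)} if $\delta^0(I)_{r-2}=0$ or $\delta^1(I)_{r-2}=0$, then all rows of $I$ are maximal;

\smallskip
{\bf (b)} if $\delta^1(I)_j=0$ for some $j\leq r-2$ with $j\neq b_2-2$, then all rows $k\geq2$ are maximal.
\end{corollary}

\begin{proof}
For $i\geq2$, the series $t^{b_i-2}q^{i-1}$ is positive in every degree $j\leq b_i-i-1$. So the equivalences follow from Theorem \ref{main}, \eqref{pos}, \eqref{tau} and Lemma \ref{core}.2.

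Let $A=R/I\sat$. Both $\delta^0(A)$ and $\delta^1(A)$ are at least $D(A)$. So in (a) the algebra $A$ is critical by Lemma \ref{interval}. For (b), suppose that $\tau_2A$ is not critical. By Proposition \ref{key} and Lemma \ref{interval}, $c^1(A)_j>0$ for $j\leq b_2-3$, and $D(A)_j>0$ for $b_2-1\leq j\leq r-2$. Since $\delta^1(A)=c^1(A)+D(A)$, this contradicts the hypothesis.
\end{proof}

The range in (i) is the largest possible, since for larger $j$ both sides vanish for every $I$. Example \ref{skew} shows that the degree $b_2-2$ must be excluded in (b).

\subsection{Generic initial ideals}

\begin{lemma}\label{ginlemma}
Let $A=R/I\sat$. Then $c^i(R/\Gin(I)\sat)=q^iD(A^{(i)})$ for all $i\geq0$.
\end{lemma}

\begin{proof}
We use the following standard facts, see \cite[Section 2, in particular Cor.~2.15]{Gr}. The ideal $J=\Gin(I)\sat$ equals $\Gin(I\sat)$, the variable $X_n$ is regular on $R/J$, and the image $\bar J$ of $J$ in $\bar R=R/(X_n)$ is the generic initial ideal of the ideal of $A/lA$. The first fact settles the case $i=0$. Since $R/J=(\bar R/\bar J)[X_n]$, we have $h^{m+1}(R/J)=q\,h^m(\bar R/\bar J)$. Hence $c^i(R/J)=q\,c^{i-1}(\bar R/\bar J\sat)$ for $i\geq1$. We conclude by induction on $i$, the case of the zero algebra being trivial.
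\end{proof}

\begin{theorem}\label{gin}
Suppose that $h^i(R/\Gin(I))_j=h^i(R/I\lex)_j$ for one pair $(i,j)$.

\smallskip
{\bf 1.} If $i\leq1$ and $j=r-2$, then all rows of $I$ are maximal.

\smallskip
{\bf 2.} If $i\geq2$ and $j\leq b_i-i-1$, then the rows $k\geq i$ of $\Gin(I)$ and the rows $k>i$ of $I$ are maximal. The $i$th row of $I$ is maximal too, unless $i$ is flexible and

\smallskip
\quad{\bf (a)} $i$ is skew, or \quad{\bf (b)} $\chara K>0$ and $a_i\geq3$.

\smallskip\noindent
Both exceptions occur. For every $P$ for which $i$ is flexible and skew, there is an ideal $I$ with Hilbert polynomial $P$ and $\delta^i(\Gin(I))=0\neq\delta^i(I)$. If $\chara K>0$ and $2\leq i\leq n-2$, there is such an ideal with any prescribed $a_i\geq3$ and $a_{i+1},\dots,a_{n-1}\geq0$.
\end{theorem}

\begin{proof}
Let $A=R/I\sat$. For $i\leq1$, Lemma \ref{ginlemma} gives $\delta^i(\Gin(I))\geq D(A)$. So 1. follows from Corollary \ref{one} (a).

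Let $i\geq2$. If $A^{(i-1)}$ is not critical, Lemmas \ref{ginlemma} and \ref{interval} give $\delta^i(\Gin(I))\geq t^{b_i-2}q^{i-1}$, against the hypothesis. Thus $A^{(i-1)}$ is critical. By \eqref{sum} so are all later sections, and hence $\delta^k(\Gin(I))=0$ for $k\geq i$. By Proposition \ref{key} with $k=i+1$, the algebra $\tau_{i+1}A$ is critical. So the rows $k>i$ of $I$ are maximal.

Suppose that $\delta^i(I)\neq0$. Then $i$ is flexible, and we are in Case 2 of the proof of Proposition \ref{key} with $k=i$. If $\chara K=0$ or $a_i=1$, then $\beta\geq\gamma=b_i-2$ by Proposition \ref{nonlift}.4. If $a_i=2$, then $\beta=b_{i+1}=b_i-2$. This proves 2.

Now let $i$ be flexible and skew, and let $A$ be the algebra of Proposition \ref{extremal} for $k=i$. Then $\delta^i(A)\neq0$. By construction $D(A)=t^\beta D(C)$, which vanishes in degree $\beta=b_i-2$. By \eqref{sum} and Lemma \ref{interval}, $A^{(i-1)}$ is critical. As above, the $i$th row of the generic initial ideal is maximal.

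Finally let $\chara K=p>0$, let $a=a_i\geq3$, and let $\nu\geq a$ be a power of $p$. We use a multiple line of the kind found by Hartshorne \cite{Ha}:
$$C_0=\tau_2\big(K[x,y,z,w]/((x,y)^a+(xz^\nu-yw^\nu))\big).$$
Localizing at $(x,y)$ shows that $C_0$ has multiplicity $a$ and that its ideal contains no non-zero linear form. Modulo a general linear form we have $z=\alpha w+\alpha'x+\alpha''y$, and the displayed ideal becomes $(x,y)^a+(w^\nu(\alpha^\nu x-y))$. So $C_0^{(1)}\cong K[x,w]/(x^a)$ is critical.

Let $C$ be a polynomial ring in $i-2$ variables over $C_0$. Then $C=\tau_iC$ has dimension $i$ and embedding dimension $i+2$, so it is not critical, and $\delta^i(C)\neq0$ by Theorem \ref{main}. Moreover $C^{(i-2)}\cong C_0$, so $C^{(i-1)}$ is critical. Let $A$ be obtained from $C$ by successive extensions of type $(m,a_m)$, for those $m=i+1,\dots,n-1$ with $a_m>0$. Then $\delta^i(A)=t^{b_{i+1}}\delta^i(C)\neq0$.

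If $S/fJ$ is a saturated extension of type $(d,e)$ with $d\geq2$, its general section is $\bar S/\bar f\bar J\sat$, an extension of $(S/J)^{(1)}$ of type $(d-1,e)$. Hence $A^{(i-1)}$ is obtained from $C^{(i-1)}$ by extensions, and is critical. So the $i$th row of the generic initial ideal is maximal.
\end{proof}

\begin{remark}
{\bf (a)} In characteristic zero, the statement of \cite[Thm.~4.4]{SbSt} fails at the index $i$ for some ideal with Hilbert polynomial $P$ if and only if $i\geq2$ is flexible and skew.

{\bf (b)} Let $n\geq4$, $k=2$ and $P(j)=aj+1-g$ with $a\geq3$. Then $\beta=0$ and $Q(j)=(a-1)j+1-g$, so $k$ is flexible if and only if $g\leq\binom{a-2}2$. In this case the numerical criterion of Theorem \ref{main} is the genus bound for non-planar curves, cf. \cite{Ha}. The threshold in the second row is $(\eps^2_2)_j=a-2-\max\{j,0\}$ for $j\leq a-2$.

{\bf (c)} The thresholds are optimal for each Hilbert polynomial. We do not claim that they are attained for each Hilbert function with that polynomial. Likewise, in exception (b) of Theorem \ref{gin} we do not determine which values of $a_1,\dots,a_{i-1}$ occur.
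\end{remark}

\end{document}
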